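# The exact convergence factor of the circulant parallel-in-time iteration for BDF schemes for diffusion and subdiffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhou introduced a κ-circulant parallel-in-time iteration for BDF$k$ discretizations, $k\le 6$, of $\partial_t^\alpha u+Au=f$ with $0<\alpha\le1$. Their convergence factors contain unspecified constants. For $\alpha<1$ their theorem also requires $\kappa=O(1/\log N)$, where $N$ is the number of time steps. We remove the logarithm and, for large $N$, determine the convergence factor exactly, in the maximum norm in time. It tends to $\kappa/(e^x-\kappa)$, where $x$ solves an explicit scalar equation. This gives the exact range of admissible κ. For $\alpha\le1/2$, even κ = 1 is admissible, with factor at most 3/4.

## 1. Setting and previous results

### The scheme

Fix $0<\alpha\le1$ and $1\le k\le6$, and let $\tau=T/N$ and $t_n=n\tau$. Put
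$$\delta(\xi)=\sum_{l=1}^k\frac{(1-\xi)^l}{l},\qquad \omega(\xi)=\delta(\xi)^\alpha=\sum_{j\ge0}\omega_j\xi^j,\qquad p(\xi)=\sum_{j=0}^{N-1}\omega_j\xi^j .$$
We use two classical properties of BDF methods [7].

- $\delta(\xi)=(1-\xi)q(\xi)$, where $q(1)=1$ and the polynomial $q$ has no zero in $|\xi|\le1$.
- There is $\vartheta_k>0$ such that $|\arg\delta(\xi)|\le\pi-\vartheta_k$ for $|\xi|\le1$, $\xi\ne1$.

Let $A$ be a closed operator on a complex Banach space $X$, and let $\Sigma_\phi=\{z\neq0:|\arg z|\le\phi\}$. Throughout we assume that
$$\|(z+A-\lambda)^{-1}\|\le L/|z|\qquad(z\in\Sigma_\phi)\tag{H}$$
for some $\lambda\ge0$, $L\ge1$ and $\max\{\pi/2,\alpha(\pi-\vartheta_k)\}<\phi<\pi$. The self-adjoint operators of [1] satisfy (H) for every such φ, with $\lambda=\min\sigma(A)$ and $L=1/\sin\phi$. Write
$$\mu=\lambda\tau^\alpha,\qquad \Lambda=\lambda T^\alpha,\qquad B=\tau^\alpha(A-\lambda).$$
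Then $\|(z+B)^{-1}\|\le L/|z|$ on $\Sigma_\phi$.

Give $X^N$ the norm $\|e\|=\max_{1\le n\le N}\|e^n\|$, and define
$$(Ke)^n=\sum_{j=0}^{n-1}\omega_je^{n-j}+\tau^\alpha Ae^n,\qquad (Re)^n=\sum_{j=n}^{N-1}\omega_je^{N+n-j}.$$
The time-stepping scheme is $KU=F$, where $F$ contains the source, the initial value $v$ and the starting corrections. For $\kappa>0$, Algorithms 1 and 2 of [1] are the iteration
$$(K+\kappa R)U_m=F+\kappa RU_{m-1}.\tag{1}$$
The operator $K+\kappa R$ is κ-circulant in time, so a scaled FFT splits (1) into $N$ independent spatial problems. The errors satisfy $U_m-U=G^m(U_0-U)$, where
$$M=-K^{-1}R,\qquad G=-\kappa M(I-\kappa M)^{-1}.$$

The paper [1] also writes the iteration in a waveform form, and uses that form in its proofs. It replaces $R$ by
$$(\hat Re)^n=\sum_{j=n}^{N+n-1}\omega_je^{N+n-j}.$$
Let $\hat M,\hat G$ be the corresponding operators. The two forms coincide if $\alpha=1$ and $N>k$. For $\alpha<1$ they differ, and the FFT implementation is that of (1). We treat both.

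### Previous results

Gander and Wu [2] obtained the factor $\kappa e^{-\lambda T}/(1-\kappa e^{-\lambda T})$ for the time-continuous iteration with $\alpha=1$, and analysed θ-methods. Garai and Chamakuri [5] obtain this factor for an exponential integrator.

For BDF$k$ with $U_0^n=v$, Wu and Zhou [1] proved
$$\|U_m^n-u(t_n)\|\le c\,(\gamma^mt_n^{\alpha-1}+\tau^kt_n^{-k}),$$
with
$$\gamma=\frac{c\kappa e^{-c_1T}}{1-c\kappa e^{-c_1T}}\quad(\alpha=1),\qquad \gamma=\frac{c\kappa\log N}{1-c\kappa\log N}\quad(\alpha<1),$$
where $c$ and $c_1$ are unspecified. They remark that their experiments show no dependence on $N$, even for relatively large κ.

For $\alpha=1$, Wu, Zhou and Zhou [3] proved the factor $\kappa/(1-\kappa)$ for stable one-step methods and $c\kappa/(1-c\kappa)$ for stable multistep methods; see also the survey [4]. They observed that the factor for BDF4 is close to $\kappa/(1-\kappa)$ after the first iteration, and left this unexplained.

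For a related Volterra problem, Gu and Wu [6] proved a robust rate using monotonicity of the quadrature weights. According to [1], that analysis covers BDF2 only for $\alpha<5/8$.

To my knowledge, these are the best previous bounds for this iteration.

## 2. New results

Unless stated otherwise, positive constants $c,C,\dots$ depend only on $\alpha,k,\phi,L$.

**Theorem 1 (no logarithm).** There is $c_*$ such that $\|M\|,\|\hat M\|\le c_*$ for all $N$ and τ. Consequently, if $c_*\kappa<1$, then
$$\|G\|,\ \|\hat G\|\le\frac{c_*\kappa}{1-c_*\kappa}.$$

The main result replaces the constant in the rate by its exact value.

**Theorem 2 (exact factor).** There are $N_0,\mu_0,C>0$ with the following property. Let $N\ge N_0$ and $\mu\le\mu_0$. Then $p(\zeta)+\mu=0$ has a smallest root $\zeta$ in $[1,\infty)$. Put
$$\rho=\zeta^{-N},\qquad \gamma=\frac{\kappa\rho}{1-\kappa\rho}.$$

(a) If $\kappa\rho<1$, then (1) is well defined and $\|G^m\|\le C\rho^{-3}\gamma^m$ for all $m\ge1$. For $\alpha=1$, the factor $\rho^{-3}$ can be replaced by $\rho^{-1}$.

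(b) Let $\lambda\in\sigma(A)$. If $\kappa\rho<1$, then $G$ has spectral radius γ, so $\|G^m\|\ge\gamma^m$. Moreover, $G$ is defined and $\|G^m\|\to0$ if and only if $\kappa<1/(2\rho)$.

The condition $\mu\le\mu_0$ involves only the bottom of the spectrum. It is not a CFL condition.

Define $x_1(\Lambda)=\Lambda$. For $\alpha<1$, let $x_\alpha(\Lambda)$ be the unique positive solution of
$$\sum_{j\ge1}\frac{\alpha}{j-\alpha}\,\frac{x^j}{j!}=1+\Gamma(1-\alpha)\Lambda.\tag{2}$$

**Theorem 3 (the limit).** For fixed Λ,
$$\rho=e^{-x_\alpha(\Lambda)}+O(1/N).$$
For $\alpha=1$ the error is $O(N^{-k})$. For $\alpha<1$ and $\Lambda\to\infty$,
$$e^{-x_\alpha(\Lambda)}\sim\frac{\alpha}{\Gamma(1-\alpha)\,\Lambda\log\Lambda}.$$

Thus the prefactor in Theorem 2 stays bounded as $N\to\infty$, and the limiting rate is the same for all six BDF methods.

**Corollary 4.** There are $N_1$ and $C$ such that (a) and (b) hold for all $N\ge N_1$, $T>0$ and $m\ge1$.

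(a) If $\kappa<1$, then $\|G^m\|\le C\,(\kappa/(1-\kappa))^m$.

(b) If $\alpha\le1/2$ and $\kappa\le1$, then $\|G^m\|\le C\,(3/4)^m$.

(c) Let $A$ be self-adjoint and positive definite, with $\lambda=\min\sigma(A)$. Let $v\in X$ and $f\in W^{k,s}(0,T;X)$, where $s=1$ if $\alpha=1$ and $s>1/\alpha$ otherwise. Put $x=x_\alpha(\lambda T^\alpha)$ and fix any $\kappa<e^x/2$. For the corrected scheme of [1], with $U_0^n=v$ and $N$ large,
$$\|U_m^n-u(t_n)\|\le C'(\gamma^m+\tau^kt_n^{-k}),\qquad \gamma=\frac{\kappa}{e^x-\kappa}+O(1/N),$$
where $C'$ is independent of $m,n,N$.

Compared with [1], part (c) removes the factors $\log N$ and $t_n^{\alpha-1}$. By Theorem 2(b), its γ is the spectral radius, and the threshold $e^x/2$ cannot be increased.

For the waveform form we also obtain an explicit rate.

**Theorem 5.** Let $\alpha<1$, let $A\ge\lambda$ be self-adjoint, and put $\hat\rho=\exp(-\tfrac12x_\alpha(2^\alpha\Lambda))<1$. For each $\theta>\hat\rho$ there are $C'$ and $N'$, depending only on $\alpha,k,\Lambda,\theta$, such that
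$$\|\hat G^m\|\le C'\Big(\frac{\kappa\theta}{1-\kappa\theta}\Big)^m\qquad(N\ge N',\ m\ge1,\ \kappa\theta<1).$$
In particular, every $\kappa\le1/2$ gives convergence at a rate independent of $N$ for large $N$.

**Comparison with published computations.** The table compares our formulas with the ratios of the third to the second iteration error tabulated in Examples 4.1 and 4.2 of [1]. There $\lambda\approx\pi^2$ and $N=100$.

| α | T | κ | k | Predicted | Observed in [1] |
|---|---|---|---|---|---|
| 1 | 0.5 | 0.5 | 1 | 0.00406 (exact γ) | 0.00407 |
| 1 | 0.5 | 0.5 | 2–6 | 0.00361 (limit) | 0.00360–0.00362 |
| 1/2 | 0.1 | 0.1 | 1–6 | 0.00468 (limit) | 0.00460–0.00467 |

**Scope.** We do not compute $N_0,\mu_0,C$, and we do not claim that Theorem 5 is sharp. Some restriction on μ is needed in Theorem 2: for $\alpha=1$, $k=2$ and $\mu>1/2$, the equation $\delta(\zeta)+\mu=0$ has no real root.

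**Method.** We estimate all powers of $M$ at once, so that the stability constant enters only once. These powers solve a recurrence whose symbol is the truncated series $p$. The main work is a sector estimate for $p+\mu$ on the whole disc $|\xi|<\zeta$, which in general extends beyond the disc of convergence of ω. The use of generating functions follows Lubich [8] and [1]. The substitution $\xi=\zeta w$ is the exponential tilting of renewal theory [11], applied here to weights of both signs.

## 3. Preliminaries and proof of Theorem 1

For $|w|\le1$ we always write $d=|1-w|$. We have $\omega(w)=(1-w)^\alpha Q(w)$, where $Q=q^\alpha$ is analytic and zero-free near the closed unit disc and $Q(1)=1$. Hence
$$|\omega(w)|\ge cd^\alpha,\qquad|\omega'(w)|\le Cd^{\alpha-1}\qquad(|w|<1).\tag{3}$$

For fixed real $\beta\notin\{0,-1,-2,\dots\}$,
$$[\xi^j]\,(1-\xi)^{-\beta}Q(\xi)=\frac{(j+1)^{\beta-1}}{\Gamma(\beta)}+O\big((j+1)^{\beta-2}\big).\tag{4}$$
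For $Q=1$ this is Stirling's formula. In general, convolve with the Taylor coefficients $Q_l$, which decay geometrically and sum to 1. The terms with $l>j/2$ are exponentially small. For $l\le j/2$, use $(j-l+1)^{\beta-1}=(j+1)^{\beta-1}+O(l(j+1)^{\beta-2})$.

Let $\alpha<1$ and take $\beta=-\alpha$. Since $\Gamma(-\alpha)<0$, there is an integer $J\ge1$ such that
$$\begin{gathered}|\omega_j|+|(j+1)\omega_{j+1}-j\omega_j|\le Cj^{-1-\alpha}\quad(j\ge1),\\ -\omega_j\ge cj^{-1-\alpha}\quad(j\ge J).\end{gathered}\tag{5}$$
Also $\sum_{j\ge0}\omega_j=0$. From (5),
$$\|(Re)^i\|,\ \|(\hat Re)^i\|\le Ci^{-\alpha}\|e\|.\tag{6}$$
For $\alpha=1$, these entries are bounded by $C\|e\|$ and vanish for $i>k$. Finally, for $\alpha<1$,
$$\sum_{i=1}^n(n-i+1)^{\alpha-1}i^{-\alpha}\le\int_0^n(n-s)^{\alpha-1}s^{-\alpha}\,ds=\frac{\pi}{\sin\pi\alpha}.\tag{7}$$

**Lemma 6.** Let $M$ be any bounded operator with $\|M^j\|\le D\varrho^j$ for all $j\ge1$. If $\kappa\varrho<1$, then $G=-\kappa M(I-\kappa M)^{-1}$ exists and
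$$\|G^m\|\le D\Big(\frac{\kappa\varrho}{1-\kappa\varrho}\Big)^m\qquad(m\ge1).$$

*Proof.* The Neumann series converges absolutely, and
$$G^m=(-1)^m\sum_{j\ge0}\binom{m+j-1}{j}\kappa^{m+j}M^{m+j}.$$
Take norms and sum the binomial series. ∎

Define $E_n$ by $(p(\xi)+\tau^\alpha A)^{-1}=\sum_{n\ge0}E_n\xi^n$ near $\xi=0$. Then $K^{-1}$ is convolution with $E_0,\dots,E_{N-1}$.

**Lemma 7.** Given $e\in X^N$, put $y^n=e^{n+N}$ for $1-N\le n\le0$, and continue the sequence by
$$\sum_{j=0}^{N-1}\omega_jy^{n-j}+\tau^\alpha Ay^n=0\qquad(n\ge1).$$
Then $(M^me)^n=y^{(m-1)N+n}$ for $1\le n\le N$ and $m\ge1$, and
$$y^n=-\sum_{i=1}^{\min(n,N)}E_{n-i}(Re)^i\qquad(n\ge1).\tag{8}$$

*Proof.* Move the terms with $n-j\le0$ to the right side. This gives a convolution equation for $(y^n)_{n\ge1}$ with symbol $p+\tau^\alpha A$. Its right side is $-(Re)^n$ for $n\le N$ and zero afterwards. This proves (8), and shows that $(y^1,\dots,y^N)=Me$. The recurrence is shift invariant and looks back fewer than $N$ steps. So each further block of length $N$ is $M$ applied to the preceding block. ∎

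**Remark.** Lemmas 6 and 7 explain the observation in [3]. Consider any implicitly solvable $r$-step recurrence $\sum_{j=0}^r(a_j+\tau b_jA)y^{n-j}=0$, with $A$ a matrix and $N>r$. Suppose its solutions satisfy $\sup_{n\ge1}\|y^n\|\le c_0\max_{-r<j\le0}\|y^j\|$. The proof of Lemma 7 gives $\|M^j\|\le c_0$ for all $j$. Hence the κ-circulant iteration satisfies $\|G^m\|\le c_0(\kappa/(1-\kappa))^m$.

**Lemma 8.** Let $0\le\varepsilon\le1$, $D\ge1$ and $h(d)=\max(d,\varepsilon)^{\alpha-1}$. Let $a$ be analytic in $|w|<1$, with
$$a(w)\in\Sigma_\phi,\qquad |a(w)|\ge c\,d\,h(d),\qquad|a'(w)|\le D\,h(d).$$
Then the Taylor coefficients of $Y(w)=(a(w)+B)^{-1}$ satisfy
$$\|Y_n\|\le CD\big((n+1)^{\alpha-1}+\varepsilon^{1-\alpha}\big).$$
For $\alpha=1$, read $h=1$ and $\|Y_n\|\le CD$.

*Proof.* We have $\|Y_0\|\le L/c$. Since $Y'=-a'Y^2$,
$$\|Y'(w)\|\le \frac{CD}{d^2h(d)}\le CD\,(d^{-1-\alpha}+\varepsilon^{1-\alpha}d^{-2}).$$
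For $n\ge1$ take $w=re^{i\psi}$ with $r=n/(n+1)$ and $|\psi|\le\pi$. Then $r^{1-n}\le e$ and $d\ge c(n^{-1}+|\psi|)$. Cauchy's formula gives
$$n\|Y_n\|\le C\int_{-\pi}^{\pi}\|Y'(re^{i\psi})\|\,\mathrm d\psi.\tag{9}$$
The integral is at most $CD(n^\alpha+\varepsilon^{1-\alpha}n)$. ∎

**Proof of Theorem 1.** If $z\in\Sigma_\phi$ and $s\ge0$, then
$$z+s\in\Sigma_\phi,\qquad |z+s|\ge|z|\sin\phi.\tag{10}$$
By (3) and (10), Lemma 8 applies to $a=\omega+\mu$ with $\varepsilon=0$ and $D=C$. The first $N$ Taylor coefficients of ω and $p$ agree, so
$$\|E_n\|\le C(n+1)^{\alpha-1}\qquad(0\le n<N).\tag{11}$$
For $\alpha<1$, the bounds on $M$ and $\hat M$ now follow from (6) and (7). For $\alpha=1$, each convolution has at most $k$ nonzero terms, each bounded by $C\|e\|$. The bounds on $G$ and $\hat G$ follow from the Neumann series. ∎

## 4. The truncated symbol

**Proposition 9.** There are $N_0$ and $\mu_0>0$ such that the following holds for $N\ge N_0$ and $0\le\mu\le\mu_0$. The root ζ of Theorem 2 exists and $\zeta\le2$. With $h(d)=\max(d,1/N)^{\alpha-1}$, the polynomial $a(w)=p(\zeta w)+\mu$ satisfies
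$$a(w)\in\Sigma_\phi,\qquad|a(w)|\ge c\,d\,h(d),\qquad|a'(w)|\le C\rho^{-1}h(d)\qquad(|w|<1).$$
For $\alpha=1$, the last bound improves to $|a'(w)|\le C$.

*Proof for α = 1.* Take $N_0>k$, so that $p=\delta$. Since $\delta(1)=0$ and $\delta'(1)=-1$, the root exists for small μ, and $\zeta=1+O(\mu)$. Write
$$a(w)=\delta(\zeta w)-\delta(\zeta)=(1-w)q_\zeta(w).$$
The coefficients of the polynomial $q_\zeta$ tend to those of $q$ as $\zeta\to1$. So $a/\delta=q_\zeta/q\to1$ uniformly on the unit disc as $\mu\to0$. Since $\phi>\pi-\vartheta_k$, all the assertions follow.

*Proof for α < 1.*

**Step 1: the root.** For $N\ge J$, (5) gives
$$0<p(1)=-\sum_{j\ge N}\omega_j\le CN^{-\alpha}.$$
For each fixed $r>1$, (5) also gives $p(r)\to-\infty$ as $N\to\infty$. Hence ζ exists for large $N$, and
$$\zeta\to1\quad\text{as }N\to\infty,\quad\text{uniformly for }0\le\mu\le1.\tag{12}$$
Assume from now on that $\mu\le1$, $N\ge2J$ and $\zeta\le2$. Put $\nu_j=-\omega_j\zeta^j$. Since $a(1)=0$,
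$$a=b_0+b,\qquad b_0(w)=\sum_{j=1}^{J-1}\nu_j(1-w^j),\qquad b(w)=\sum_{j=J}^{N-1}\nu_j(1-w^j).$$
We have $\nu_j\ge cj^{-1-\alpha}$ for $j\ge J$. Thus $\operatorname{Re}b\ge0$ on the disc. Also $|b_0|\le C_1d$.

**Step 2: a lower bound for $b$.** We claim that
$$|b(w)|\ge c_1\,d\,h(d)\qquad\text{if }0<d\le1/(8J).\tag{13}$$
Since $|1-w^l|\le ld$, we have
$$\operatorname{Re}\frac{1-w^j}{1-w}=\sum_{l=0}^{j-1}\operatorname{Re}w^l\ge\frac j2\qquad\text{whenever } jd\le\frac12.\tag{14}$$

If $d\le1/(2N)$, then (14) applies to every term of $b$. Therefore
$$|b|\ge d\operatorname{Re}\frac{b}{1-w}\ge\frac d2\sum_{j=J}^{N-1}j\nu_j\ge c\,dN^{1-\alpha}=c\,d\,h(d).$$

If $1/(2N)<d\le1/(8J)$, consider the integers $j$ with $1/(8d)\le j\le1/(4d)$. They lie in $[J,N-1]$, and there are at least $1/(16d)$ of them. For each of them, $\nu_j\ge cd^{1+\alpha}$, and (14) gives $|1-w^j|\ge jd/2\ge1/16$. For $|z|\le1$ we have $2\operatorname{Re}(1-z)\ge|1-z|^2$, so $\operatorname{Re}(1-w^j)\ge1/512$. All other terms of $b$ have nonnegative real part. Hence
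$$|b|\ge\operatorname{Re}b\ge cd^\alpha\ge c\,d\,h(d).$$
This proves (13).

**Step 3: the region near $w=1$.** Let $\eta=\min\{1/2,\sin(\phi-\pi/2)\}$. Fix $d_0\in(0,1/(8J)]$ with $C_1d_0^{1-\alpha}\le\eta c_1$, and require $N\ge1/d_0$. For $d\le d_0$, (13) gives
$$|b_0/b|\le(C_1/c_1)\max(d,1/N)^{1-\alpha}\le\eta.$$
Therefore $|a|\ge|b|/2\ge \tfrac12c_1d\,h(d)$, and $|\arg a|\le\pi/2+\arcsin\eta\le\phi$.

**Step 4: the region $d\ge d_0$.** We have
$$a(w)-\omega(w)=\mu+\sum_{j<N}\omega_j(\zeta^j-1)w^j-\sum_{j\ge N}\omega_jw^j.$$
The equation for ζ gives $\sum_{j<N}(-\omega_j)(\zeta^j-1)=p(1)+\mu$. Since $|\omega_j|=-\omega_j$ for $j\ge J$, it follows that
$$\sum_{j<N}|\omega_j|(\zeta^j-1)\le p(1)+\mu+2\sum_{j<J}|\omega_j|(\zeta^j-1).$$
Consequently
$$\sup_{|w|\le1}|a(w)-\omega(w)|\le2\mu+CN^{-\alpha}+C(\zeta-1).\tag{15}$$

The function ω maps the compact set $\{|w|\le1,\ d\ge d_0\}$ onto a compact subset of the interior of $\Sigma_\phi$. By (12) and (15), we can choose $\mu_0$ small and $N_0$ large so that $a\in\Sigma_\phi$ and $|a|\ge c$ on this set. Since $d\,h(d)\le2$, the first two assertions now hold on the whole disc.

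**Step 5: the derivative.** Let $S_n(w)=\sum_{j=1}^nj\omega_jw^{j-1}$. By (5), the terms with $j\le1/d$ contribute at most $C\min(n,1/d)^{1-\alpha}$.

Further terms occur only if $n>1/d$, and we sum them by parts. Any sum of consecutive powers of $w$ has modulus at most $2/d$. On the range $j>1/d$, both the supremum and the total variation of $j\omega_j$ are at most $Cd^\alpha$, by (5). These terms therefore contribute at most $Cd^{\alpha-1}$. Hence $|S_n|\le Ch(d)$ for all $n<N$.

A second summation by parts gives
$$a'(w)=\sum_{j=1}^{N-1}\zeta^jj\omega_jw^{j-1}=\zeta^{N-1}S_{N-1}-\sum_{j=1}^{N-2}(\zeta^{j+1}-\zeta^j)S_j.$$
Since $\zeta\ge1$, we obtain $|a'|\le2\zeta^N\max_{n<N}|S_n|\le C\rho^{-1}h(d)$. ∎

## 5. Proof of Theorem 2

**(a)** With $a$ as in Proposition 9,
$$(a(w)+B)^{-1}=(p(\zeta w)+\tau^\alpha A)^{-1}=\sum_{n\ge0}\zeta^nE_nw^n.$$
Let $\alpha<1$. Lemma 8 with $\varepsilon=1/N$ gives
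$$\|E_n\|\le C\rho^{-1}\zeta^{-n}\big((n+1)^{\alpha-1}+N^{\alpha-1}\big)\qquad\text{for all }n\ge0.$$
Insert this and (6) into (8), and use $\zeta^i\le\rho^{-1}$ for $i\le N$:
$$\|y^n\|\le C\rho^{-2}\zeta^{-n}\|e\|\sum_{i=1}^{\min(n,N)}\big((n-i+1)^{\alpha-1}+N^{\alpha-1}\big)i^{-\alpha}.$$
By (7), the sum is at most $\pi/\sin\pi\alpha+1/(1-\alpha)$. For $n>(m-1)N$ we have $\zeta^{-n}\le\rho^{m-1}$. Lemma 7 therefore yields
$$\|M^m\|\le C\rho^{m-3}\qquad(m\ge1).$$

For $\alpha=1$, Lemma 8 gives $\|E_n\|\le C\zeta^{-n}$. Only the indices $i\le k$ contribute to (8), and for them $\zeta^i\le2^k$. So $\|M^m\|\le C\rho^{m-1}$.

In both cases, Lemma 6 proves (a).

**(b)** By (H), the negative real axis lies in the resolvent set of $B$. So $0$ is a boundary point of $\sigma(B)$, and there are unit vectors $v_l\in D(A)$ with $Bv_l\to0$. Put $e_l=(\zeta^{-n}v_l)_{n=1}^N$. The definitions of $K$ and $R$ give
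$$(\rho Ke_l+Re_l)^n=\rho\zeta^{-n}\big(p(\zeta)+\mu+B\big)v_l=\rho\zeta^{-n}Bv_l\to0.$$
Applying $K^{-1}$, we get $(\rho-M)e_l\to0$, while $\|e_l\|=\zeta^{-1}$. Thus $\rho\in\sigma(M)$.

Whenever $I-\kappa M$ is invertible, the spectral mapping theorem now gives $-\kappa\rho/(1-\kappa\rho)\in\sigma(G)$. For $\kappa\rho<1$, this and (a) show that the spectral radius is γ. If $\kappa\rho\ge1/2$, then either $G$ is undefined or this spectral value has modulus at least 1. If $\kappa\rho<1/2$, then $\gamma<1$ and (a) gives $\|G^m\|\to0$. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Here $\mu=\Lambda N^{-\alpha}$.

For $\alpha=1$, the definition of δ gives $\delta(e^s)=-s+O(s^{k+1})$. So $\log\zeta=\mu+O(\mu^{k+1})$, and $N\log\zeta=\Lambda+O(N^{-k})$.

Let $\alpha<1$. Let $\sigma_j$ and $s_j$ be the Taylor coefficients of $\omega(\xi)/(1-\xi)$ and $\omega(\xi)/(1-\xi)^2$. By (4),
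$$\sigma_j=\frac{(j+1)^{-\alpha}}{\Gamma(1-\alpha)}+O((j+1)^{-1-\alpha}),\qquad s_j=\frac{(j+1)^{1-\alpha}}{\Gamma(2-\alpha)}+O((j+1)^{-\alpha}).$$
Two summations by parts give the identity
$$p(\xi)=\sigma_{N-1}\xi^N+(1-\xi)s_{N-1}\xi^N+(1-\xi)^2\sum_{j=0}^{N-1}s_j\xi^j.$$
Set $\xi=e^{x/N}$, with $x$ in a bounded subset of $[0,\infty)$. The function $t^{1-\alpha}e^{xt}$ is monotone on $[0,1]$, so its Riemann sums have error $O(1/N)$. Hence, uniformly in $x$,
$$N^\alpha p(e^{x/N})=\frac{e^x}{\Gamma(1-\alpha)}-\frac{xe^x}{\Gamma(2-\alpha)}+\frac{x^2}{\Gamma(2-\alpha)}\int_0^1t^{1-\alpha}e^{xt}\,dt+O(1/N).$$
Integrating by parts and expanding in powers of $x$, we find that the main term equals
$$P(x):=\frac{e^x-x\int_0^1t^{-\alpha}e^{xt}\,dt}{\Gamma(1-\alpha)}=\frac1{\Gamma(1-\alpha)}\Big(1-\sum_{j\ge1}\frac{\alpha}{j-\alpha}\frac{x^j}{j!}\Big).$$

On $[0,\infty)$ we have $P'\le-\alpha/\Gamma(2-\alpha)<0$. By (2), $x_*=x_\alpha(\Lambda)$ solves $P(x_*)=-\Lambda$. For large $N$, the function $N^\alpha p(e^{x/N})+\Lambda$ is positive at $0$ and negative at $x_*+1$. Its smallest nonnegative zero $N\log\zeta$ therefore lies in $[0,x_*+1]$. It follows that $P(N\log\zeta)=P(x_*)+O(1/N)$, and so $N\log\zeta=x_*+O(1/N)$.

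Finally, the left side of (2) equals $\alpha\int_0^1(e^{xt}-1)t^{-1-\alpha}\,dt$, which is asymptotic to $\alpha e^x/x$ as $x\to\infty$. Thus $x_*\sim\log\Lambda$ and $\alpha e^{x_*}\sim\Gamma(1-\alpha)\Lambda\log\Lambda$. ∎

**Proof of Corollary 4.** By (10), hypothesis (H) remains true with λ replaced by $0$ and $L$ by $L/\sin\phi$. Apply Theorem 2 with this choice. Then $\rho\le1$ depends only on $\alpha,k,N$, and it tends to $e^{-x_\alpha(0)}>0$. So $\rho^{-3}\le C$ and $\gamma\le\kappa/(1-\kappa)$. This proves (a).

The left side of (2) increases with α. At $\alpha=1/2$ and $x=0.85$ it is
$$\sum_{j\ge1}\frac{x^j}{(2j-1)\,j!}\le x+\frac{x^2}6+\frac{x^3}{30}+\frac{x^4}{168(1-x/5)}<0.995.$$
Hence $x_\alpha(0)>0.85>\log(7/3)$ for $\alpha\le1/2$. For large $N$ we get $\rho\le3/7$, and so $\gamma\le3/4$ when $\kappa\le1$. This proves (b).

Under the assumptions of (c), $u$ is bounded on $[0,T]$, and the corrected scheme satisfies $\|U^n-u(t_n)\|\le C'\tau^kt_n^{-k}$. This is the discretization estimate of [9, 10], as stated in [1, §§2.1 and 3.1]. In particular $\|U_0-U\|$ is bounded independently of $N$. Now apply Theorems 2 and 3, with $\lambda=\min\sigma(A)$, to $U_m-U=G^m(U_0-U)$. ∎

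## 7. Proof of Theorem 5

We compare with the case $k=1$. Let $K_1,\hat R_1,\hat M_1$ be the operators for the symbol $g(\xi)=(1-\xi)^\alpha=\sum g_j\xi^j$. Here $g_0=1$ and $g_j<0$ for $j\ge1$.

**Step 1: the case $k=1$.** Let $\hat\zeta>1$ solve $\sum_{j=1}^{2N-1}|g_j|\hat\zeta^j=1+\mu$. This is the root of Theorem 2 for $k=1$ with $2N$ steps on $[0,2T]$. By Theorem 3, $\hat\zeta^{-N}\to\hat\rho$.

Define $|e|_*=\max_n\hat\zeta^n\|e^n\|$. Let $y=\hat M_1e$, extended by $y^n=e^{n+N}$ for $1-N\le n\le0$. Since $\|(1+\tau^\alpha A)^{-1}\|\le(1+\mu)^{-1}$,
$$(1+\mu)\|y^n\|\le\sum_{j=1}^{N+n-1}|g_j|\,\|y^{n-j}\|\qquad(1\le n\le N).$$
The bound $\|y^n\|\le\hat\zeta^{-n-N}|e|_*$ holds for $n\le0$, and by induction it holds for $n\le N$. Thus $|\hat M_1e|_*\le\hat\zeta^{-N}|e|_*$. Since $\|e\|\le|e|_*\le\hat\zeta^N\|e\|$,
$$\|\hat M_1^m\|\le\hat\zeta^{-(m-1)N}.\tag{16}$$

**Step 2: the difference $\Delta=\hat M-\hat M_1$ satisfies $\|\hat M\Delta\|\to0$.** Put
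$$Z=(\omega+\tau^\alpha A)^{-1}-(g+\tau^\alpha A)^{-1}=(g-\omega)(\omega+\tau^\alpha A)^{-1}(g+\tau^\alpha A)^{-1}.$$
On the unit disc, $g-\omega=O(d^{1+\alpha})$ and its derivative is $O(d^\alpha)$. Each resolvent is $O(d^{-\alpha})$ and has derivative $O(d^{-1-\alpha})$. So $\|Z'\|\le Cd^{-\alpha}$, and (9) applied to $Z$ gives $\|Z_n\|\le C/(n+1)$. By (4), also $|\omega_j-g_j|\le Cj^{-2-\alpha}$.

Now $\Delta=-(K^{-1}-K_1^{-1})\hat R-K_1^{-1}(\hat R-\hat R_1)$. For $\|e\|\le1$, the bounds (6) and (11) give
$$\|(\Delta e)^n\|\le C\sum_{i=1}^n\Big(\frac{i^{-\alpha}}{n-i+1}+(n-i+1)^{\alpha-1}i^{-1-\alpha}\Big).$$
Splitting the sum at $i=n/2$ bounds it by $C(n^{-\alpha}\log(n+1)+n^{\alpha-1})\le Cn^{-\beta}$, where $\beta=\frac12\min(\alpha,1-\alpha)$. Splitting the next sum at $l=N/2$ gives, for $i\le N$,
$$\|(\hat R\Delta e)^i\|\le C\sum_{l=1}^N|\omega_{N+i-l}|\,l^{-\beta}\le C\big(N^{-\alpha-\beta}+N^{-\beta}i^{-\alpha}\big)\le CN^{-\beta}i^{-\alpha}.$$
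By (7) and (11), $\|\hat M\Delta\|\le CN^{-\beta}$.

**Step 3: conclusion.** For $m\ge2$,
$$\hat M^m=\hat M\hat M_1^{m-1}+\sum_{j=1}^{m-1}\hat M^{j}\Delta\hat M_1^{m-1-j}.$$
By Theorem 1, (16) and Step 2,
$$\|\hat M^m\|\le c_*\hat\zeta^{-(m-2)N}+C_mN^{-\beta}.$$
Choose $m_0\ge2$ with $c_*\hat\rho^{\,m_0-2}<\theta^{m_0}$. Then $\|\hat M^{m_0}\|\le\theta^{m_0}$ for all large $N$. Together with $\|\hat M\|\le c_*$, this gives $\|\hat M^m\|\le C'\theta^m$ for all $m\ge1$. Lemma 6 proves the stated bound. For $\kappa\le1/2$, any $\theta\in(\hat\rho,1)$ gives a factor less than 1. ∎
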